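\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\ind}{\operatorname{index}}
\newcommand{\ch}{\operatorname{Ch}}
\newcommand{\Par}{\operatorname{Par}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\supp}{\operatorname{supp}}
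\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}

\title{Transversally elliptic operators and non-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let a Lie group $G$ act on a closed manifold $M$ of dimension $n$, and let $P$ be an invariant transversally elliptic operator with principal symbol $\sigma$. When $G$ is compact, Atiyah's index of $P$ \cite{At} is a generalized function on $G$, which was computed by Berline and Vergne \cite{BV}. In the form obtained by Paradan and Vergne \cite{PV}, the result reads
\begin{equation}\label{eq:PV}
\ind(P)(e^Y)=(2i\pi)^{-n}\int_{T^*M}\widehat A(M)^2(Y)\,\ch(\sigma)(Y)\,\Par(\omega)(Y)
\end{equation}
for small $Y$ in the Lie algebra $\g$. There is a companion formula near each $s\in G$.

The left hand side exists for every Lie group. This goes back to H\"ormander and Singer \cite{Si}; see also \cite{NZ,MMS}. The proof of (\ref{eq:PV}), however, uses equivariant $K$-theory and Atiyah's reduction to the circle group, and both require $G$ to be compact.

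In this article $G$ is an arbitrary Lie group. It need not act properly or preserve a metric. Suppose that it preserves connections on $TM$ and on the bundles $E^\pm$ between which $P$ acts, so that equivariant characteristic forms can be written down. We prove that
\begin{equation}\label{eq:intro}
\ind(P)(e^Y)=(2i\pi)^{-n}\int_{T^*M}\det\Big(\frac{R(Y)}{1-e^{-R(Y)}}\Big)\,\ch(\sigma,\chi)(Y)\,e^{iD\omega(Y)}
\end{equation}
as soon as \emph{one} of the following holds:
\begin{itemize}
\item the line bundle $\det E^-\otimes(\det E^+)^*$ has an invariant metric;
\item $\g$ has an invariant Euclidean norm (for instance, $G$ is compact or abelian);
\item $P$ is elliptic, or all the orbits are open.
\end{itemize}
Here $R(Y)$ is the equivariant curvature of $TM$, $\omega$ is the Liouville form, and $\chi$ is a cut-off function which need not be invariant. Theorem \ref{th:main} gives the corresponding formula at the other points $s$ of $G$, under a semisimplicity condition on the eigenvalue $1$ of $s$. It also replaces ``$Y$ small'' by an explicit star-shaped domain $\U_s$. For the circle acting on itself, this is the largest interval on which the formula is true. For compact groups all our hypotheses are automatic, and we recover the theorem of \cite{BV,PV} at every $s$, now on the whole of $\U_s$.

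Several earlier works go beyond compact groups in other directions. Fox and Haskell \cite{FH} relate multiplicities to indices for locally free actions. Kasparov \cite{Ka} treats proper actions in $KK$-theory. Guillermou \cite{Gu} attaches a hyperfunction to a transversally elliptic $\mathcal D$-module by a microlocal product, and identifies it with a character for compact groups and for flag manifolds. Perrot \cite{Pe2} computes cyclic cocycles localized at the units for improper actions. The extension of (\ref{eq:PV}) to families \cite{Ba} concerns compact groups. We know of no earlier formula of the type (\ref{eq:intro}) for the index of H\"ormander and Singer.

The proof uses no $K$-theory and no earlier index theorem. We first show that $t\mapsto\ind(P)(se^{tY})$, tested in $Y$, is meromorphic near $[0,1]$. This reduces the theorem to an identity of Laurent series. We prove that identity by deforming one odd operator on $TM$ into another. The two operators, and the appearance of the Todd form as a Jacobian, come from Perrot's algebraic proof of the Atiyah--Singer theorem \cite{Pe1}. The contraction term that we add to them is modelled on Bismut's proof of the infinitesimal Lefschetz formula \cite{Bi}, and the last limit is a rescaling in the manner of Getzler \cite{BGV}. The factor $e^{iD\omega}$ is that of \cite{BV}.

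As there are no invariant cut-off functions, the deformation produces a flux at infinity. The three alternative hypotheses above are used only to show that it vanishes (Lemma \ref{lem:flux}). We have not been able to decide whether it always does. We also say nothing about actions which preserve no connection near the fixed points.

\begin{exam}
Let $G=GL_n(\R)$ act on the Hopf manifold $M=(\R^n\setminus0)/2^{\mathbb Z}$, and let $P$ be the map $C^\infty(M)\to0$. Its index is the character of $C^\infty(M)$. The flat connection is invariant, $R(Y)=Y$, and $\ch(\sigma,\chi)=1$. Integration over the fibres of $T^*M$ turns (\ref{eq:intro}) into
$$
\ind(P)(e^Y)=\det\Big(\frac{Y}{1-e^{-Y}}\Big)\int_{1\le|x|<2}\delta(Yx)\,dx .
$$
This agrees with the integral $\int\delta(e^{-Y}x-x)\,dx$ of the kernel of $e^Y$ over the diagonal. The determinant is $e^{\tr Y/2}\widehat A(M)^2(Y)$. For $n\geq2$, $\tr Y$ does not vanish on the support of the integral, so the form $\widehat A(M)^2$ of (\ref{eq:PV}) would give a wrong answer.
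\end{exam}

\section{The analytic index}

\subsection{Definition}

The group $G$ acts smoothly on $M$ and on the complex vector bundles $E^\pm$. It acts on sections by $(\Pi(g)e)(x)=g\,e(g^{-1}x)$, and we put $L_Y=\frac{d}{dt}\Pi(e^{tY})|_{t=0}$. We write $V_Y$ for the vector field, on $M$ or on $T^*M$, whose flow is $e^{-tY}$. The moment map $f:T^*M\to\g^*$ has components $f_Y(x,\xi)=\langle\xi,V_Y(x)\rangle$, and $T^*_GM=f^{-1}(0)$.

Let $P:\Gamma(E^+)\to\Gamma(E^-)$ be a classical pseudo-differential operator of order $m$ commuting with $G$. Let $U\subset T^*M\setminus0$ be the invariant open cone on which $\sigma$ is invertible. We assume that $P$ is transversally elliptic, that is, $T^*_GM\setminus0\subset U$.

Choose $Q$ such that the wave front sets of $S^+=1-QP$ and $S^-=1-PQ$ avoid $T^*_GM$. For a smooth compactly supported density $\varphi$ on $G$, the operators $\Pi(\varphi)S^\pm$ are smoothing, and one sets
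$$
\langle\ind(P),\varphi\rangle=\Tr(\Pi(\varphi)S^+)-\Tr(\Pi(\varphi)S^-).
$$
This does not depend on $Q$, and is Atiyah's index if $G$ is compact \cite[Propositions 1 and 2]{MMS}. It is invariant under conjugation, since conjugation only changes $Q$. With $S=S^+\oplus S^-$,
\begin{equation}\label{eq:kernel}
\ind(P)(g)=\int_M\str\big(g\,S(g^{-1}x,x)\big).
\end{equation}

\subsection{Admissible elements}

For $s\in G$, let $M(s)$ be its fixed point set and $\g(s)=\ker(1-\Ad s)$.

\begin{defi}
The element $s$ is \emph{admissible} if
\begin{itemize}
\item the bundles $TM$ and $E^\pm$ have connections near $M(s)$ which are invariant under $s$ and $\g(s)$;
\item the eigenvalue $1$ has no non-trivial Jordan block, either for $\Ad s$ or for the action of $s$ on $T_xM$, $x\in M(s)$.
\end{itemize}
\end{defi}

If $G$ preserves connections, the identity is admissible. If $G$ is compact, every element is. From now on we fix an admissible $s$ and such connections.

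In normal coordinates at a point of $M(s)$, the map $s$ is linear. In the frames of $E^\pm$ given by radial parallel transport, it acts by constant matrices. We write these coordinates as $x=(x',x'')$, according to the decomposition $\ker(1-s)\oplus\operatorname{im}(1-s)$, and call them \emph{adapted}.

Thus $M(s)=\{x''=0\}$ is a submanifold, whose dimension is a locally constant function $n_s$. The splitting $TM|_{M(s)}=TM(s)\oplus\N$, with $\N=\operatorname{im}(1-s)$, is parallel. The fixed set of $s$ in $T^*M$ is $N(s)=T^*M(s)=\{x''=\xi''=0\}$. On $N(s)$ the moment map vanishes on $(1-\Ad s)\g$, so it is determined by its restriction $f_s:N(s)\to\g(s)^*$.

The moment of an invariant connection $\nabla$ is $\mu(Y)=L_Y-\nabla_{V_Y}$, and its equivariant curvature is $\nabla^2+\mu(Y)$. For $Y\in\g(s)$, we denote these by $\mu_0(Y),R_0(Y)$ for $TM(s)$, and by $\mu_1(Y),R_1(Y)$ for $\N$. At a zero of $V_Y$ in $M(s)$ we have $dV_Y=-\mu_0(Y)\oplus-\mu_1(Y)$.

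\begin{defi}
The set $\U_s$ consists of the $Y\in\g(s)$ such that, for $0<t\le1$:
\begin{itemize}
\item[(a)] the fixed points of $se^{tY}$ are the zeros of $V_Y$ in $M(s)$;
\item[(b)] the endomorphisms $\frac{1-e^{-t\mu_0(Y)}}{t\mu_0(Y)}$ and $1-s^{-1}e^{-t\mu_1(Y)}$ are invertible at all points of $M(s)$.
\end{itemize}
\end{defi}

\subsection{Restriction of the index}

Put $g=se^{tY}$ and $\varphi_t(x)=e^{-tY}x$. In an adapted chart,
\begin{equation}\label{eq:B}
\varphi_t(x)-x=tB_t(x)V_Y(x),\qquad B_t(x)=\int_0^1d\varphi_{rt}(x)\,dr .
\end{equation}
The phase of (\ref{eq:kernel}) is therefore $\Psi=\langle\xi,g^{-1}x-x\rangle=\Psi_0+t\Psi_1$, where
$$
\Psi_0=\langle\xi'',(s^{-1}-1)x''\rangle,\qquad\Psi_1=\langle\xi,s^{-1}B_tV_Y\rangle .
$$

\begin{lem}\label{lem:phase}
Let $Y_0\in\U_s$ and $x_0\in M$. The following holds for $(Y,x)$ near $(Y_0,x_0)$ and $0\le t\le1$.

\emph{(1)} If $x_0$ is not a zero of $V_{Y_0}$ in $M(s)$, then $\operatorname{dist}(g^{-1}x,x)\geq ct$ for some $c>0$.

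\emph{(2)} Otherwise, in an adapted chart, the only critical point of $\Psi$ as a function of $(x'',\xi'')$ is the origin, and it is non-degenerate. If $\partial_{x'}\Psi_1$ and $\partial_{\xi'}\Psi_1$ also vanish there, then $V_Y(x)=0$ and $\partial_Y\Psi_1=f_s(x',\xi')$.
\end{lem}

\begin{proof}
(1) This follows from (a) and compactness, except when $x_0\in M(s)$ and $t$ is small. In that case the tangential component of $g^{-1}x-x$ is $tV'_Y(x)+O(t^2)$, and $V'_{Y_0}(x_0)\neq0$.

(2) The flow commutes with $s$. So it preserves $\{x''=0\}$, and $d\varphi_t$ is block diagonal there. Hence $\partial_{\xi''}\Psi=C_tx''$, where $C_t$ is close to $s^{-1}e^{-t\mu_1(Y_0)}-1$ and is invertible by (b). At $x''=0$ we have $\partial_{x''}\Psi=C_t^{T}\xi''$. This proves the first assertion.

At the origin, $\partial_{\xi'}\Psi_1=B_tV_Y$, and the tangential block of $B_t$ is invertible by (b). Hence $V_Y(x)=0$. Then $\partial_{x'}\Psi_1=-B_t^{T}\mu_0(Y)^{T}\xi'$, so $(x',\xi')$ is fixed by the flow. Finally, the derivative of $\varphi_t(x)$ with respect to $Y$ in the direction $Z$ is $\int_0^td\varphi_{t-r}(x)V_Z(x)\,dr$. Its pairing with $\xi'$ is $tf_Z(x',\xi')$.
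\end{proof}

The lemma and its proof show that $\U_s$ is open. It contains $0$ and is star-shaped. The lemma also shows that, for $t=1$, the phase has no critical point in $(Y,x,\xi)$ over the wave front set of $S$. By \cite[Theorem 8.2.4]{Ho}, the pull-back $\ind(P)(se^Y)$ is a generalized function on $\U_s$, still given by (\ref{eq:kernel}). It determines $\ind(P)$ near $s$, because $(g,Y)\mapsto gse^Yg^{-1}$ is a submersion at $(1,0)$.

\section{The cohomological index}

We use the conventions of \cite{PV}. The equivariant differential is $D=d-\iota(V_Y)$, and the Liouville form is $\omega=-\langle\xi,dx\rangle$. The form $\Omega=d\omega$ orients $N(s)$, and $D\omega(Y)=\Omega+f_Y$. The usual Chern--Weil identities \cite[Chapter 7]{BGV} require only that the connections be invariant.

\subsection{The characteristic forms}

Let $\varepsilon_s$ be the sign of $\det(1-s^{-1}|\N)$. By (b), the closed form
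$$
\Lambda_s(Y)=(2i\pi)^{-n_s}\det\Big(\frac{R_0(Y)}{1-e^{-R_0(Y)}}\Big)\,\frac{\varepsilon_s}{\det\big(1-s^{-1}e^{-R_1(Y)}\big)}
$$
on $M(s)$ is defined for $Y\in\U_s$.

Over $U$, consider the connections $\nabla^u=(1-u)\nabla^++u\,\sigma^{-1}\nabla^-\sigma$ on $E^+$, for $0\le u\le1$. Write $F^\pm(Y)$ and $F^u(Y)$ for the equivariant curvatures of $\nabla^\pm$ and $\nabla^u$. On $N(s)$ and on $U\cap N(s)$ respectively, put
$$
\ch_s=\tr(se^{F^+})-\tr(se^{F^-}),\qquad
\beta_s=-\int_0^1\tr\big(s\,\dot\nabla^u\,e^{F^u}\big)\,du .
$$
Then $D\beta_s=\ch_s$.

\begin{defi}
A \emph{cut-off} is a function $\chi\in C^\infty(T^*M)$, homogeneous of degree $0$ for large $\xi$, such that $\supp(1-\chi)\subset U$ and $|f|\geq c|\xi|-C$ on $\supp\chi$, for some $c>0$. We set
$$
\ch_s(\sigma,\chi)=\chi\ch_s+d\chi\wedge\beta_s .
$$
\end{defi}

Cut-offs exist by transversal ellipticity. In general none of them is invariant, and $\ch_s(\sigma,\chi)$ is not closed.

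\begin{prop}\label{prop:coh}
The integral
\begin{equation}\label{eq:coh}
\ind_c(\sigma)|_s(Y)=\int_{T^*M(s)}\Lambda_s(Y)\,\ch_s(\sigma,\chi)(Y)\,e^{iD\omega(Y)}
\end{equation}
defines a generalized function on $\U_s$, which is independent of $\chi$.
\end{prop}

\begin{proof}
Apart from the factor $e^{if_Y}$, the integrand and its derivatives have polynomial growth in $\xi$, and $|f_s|\geq c|\xi|-C$ on its support. So it is rapidly decreasing once integrated against a test function of $Y$. A change of cut-off adds $D\big((\chi_1-\chi_2)\beta_s\Lambda_se^{iD\omega}\big)$ to the integrand. The component of top degree of this form is $d$-exact, and Stokes' formula applies.
\end{proof}

\subsection{The case of a compact group}

Let $G$ be compact. With metric connections, $\tr R_0=0$, $\varepsilon_s=1$ and $\det(1-s^{-1}e^{-R_1})=\det(1-se^{R_1})$. So $\Lambda_s$ is the form with the same name in \cite{PV}.

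Take $\chi$ invariant. Then $\ch_s(\sigma,\chi)$ represents the Chern character with support of \cite{PV}. Indeed, neither class depends on the metrics and connections, which may vary over $T^*M$. If we choose them so that $\sigma$ is unitary and parallel near $\supp d\chi$, both transgression forms vanish there.

Put $\alpha=\Lambda_s\ch_s(\sigma,\chi)$, and recall that
$$1=\Par(\omega)+D\big((1-\chi')\beta(\omega)\big),\qquad \beta(\omega)=-i\omega\int_0^\infty e^{itD\omega}dt.$$
We take for $\chi'$ a compactly supported function of $|f_s|$, equal to $1$ near $0$. The form $\alpha(1-\chi')\beta(\omega)e^{iD\omega}$ is rapidly decreasing after testing in $Y$, so $\int\alpha\,e^{iD\omega}=\int\alpha\Par(\omega)e^{iD\omega}$. The form $\alpha\Par(\omega)$ is closed and compactly supported, and $e^{iD\omega}-1$ is exact. Hence (\ref{eq:coh}) equals $\int\alpha\Par(\omega)$, which is the cohomological index of \cite{PV}.

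\section{Equality of the two indices}

\begin{theo}\label{th:main}
Let $G$ be a Lie group acting on a closed manifold $M$, let $P$ be an invariant transversally elliptic operator, and let $s\in G$ be admissible. Assume one of the following:
\begin{itemize}
\item[\emph{(i)}] over $M(s)$, the line bundle $\det E^-\otimes(\det E^+)^*$ has a $\g(s)$-invariant Hermitian metric;
\item[\emph{(ii)}] $\g(s)$ has an $\operatorname{ad}\g(s)$-invariant Euclidean norm;
\item[\emph{(iii)}] $P$ is elliptic, or $T^*_GM$ is the zero section.
\end{itemize}
Then, as generalized functions on $\U_s$,
$$
\ind(P)(se^Y)=\int_{T^*M(s)}\Lambda_s(Y)\,\ch_s(\sigma,\chi)(Y)\,e^{iD\omega(Y)} .
$$
\end{theo}

The proof fills this section. We fix a cut-off $\chi$, and take $\chi=1$ if $T^*_GM$ is the zero section.

\subsection{Formal traces}

We use the standard semi-classical calculus \cite{Zw}. A \emph{formal operator} is a semi-classical operator taken modulo $O(\hbar^\infty)$. In a chart it is given by a symbol which is a formal series in $\hbar$. Products are computed locally on the cotangent bundle.

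Let $s$ act linearly in the charts $z=(z',z'')$ of a manifold $Z$, as above. If a formal operator $K$ has a compactly supported symbol $k(z,\zeta)$, then $\Tr(\Pi(s)K)$ has an asymptotic expansion $\tau(K)$. In a chart, stationary phase gives
\begin{equation}\label{eq:tau}
\tau(K)=\frac{(2\pi\hbar)^{-\dim Z(s)}}{|\det(1-s^{-1})''|}\int\tr\big(s\,e^{\hbar\square}k\big)\big|_{z''=\zeta''=0}\;dz'd\zeta' .
\end{equation}
Here $\square$ is a constant bilinear expression in $\partial_{z''}$ and $\partial_{\zeta''}$. We have $\tau(KK')=\tau(K'K)$ whenever one of the two factors commutes with $s$.

On $M$, the formal operator $e^{\hbar L_Y}$ has symbol $e^{if_Y}\sum\hbar^jb_j$, with $b_j$ polynomial in $Y$. The operator $\hbar^mP$ defines an invertible formal operator over $U$.

Let $\chi_\hbar$ be a quantization of $\chi$ on $E^+$. Let $Q$ invert $P$ microlocally on a conic neighbourhood of $\supp(1-\chi)$. For every $\hbar\in(0,1]$, the index may be computed with the parametrix $(1-\chi_\hbar)Q$. The corresponding remainders $S^\pm_\hbar$ are semi-classical operators of order $0$. Up to smoothing operators of size $O(\hbar^\infty)$, their symbols are supported in $\supp\chi$. As formal operators they are
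$$
\mathsf S^+=\chi_\hbar,\qquad\mathsf S^-=1-P(1-\chi_\hbar)P^{-1}.
$$
For a Schwartz function $\phi$ on $\g(s)$ we define two Laurent series:
\begin{align*}
\mathsf I_a(\phi)&=\int\phi(Y)\Big(\tau(e^{\hbar L_Y}\mathsf S^+)-\tau(e^{\hbar L_Y}\mathsf S^-)\Big)dY,\\
\mathsf I_c(\phi)&=\int_{N(s)}\int\phi(Y)\,\Lambda_s(\hbar Y)\ch_s(\sigma,\chi)(\hbar Y)\,e^{i\Omega/\hbar+if_Y}\,dY .
\end{align*}
In both, the integration in $Y$ is done first. Each coefficient is a tempered distribution, by the argument of Proposition \ref{prop:coh}.

\subsection{Analytic continuation}

\begin{prop}\label{prop:analytic}
Let $\phi\in C_c^\infty(\U_s)$. For $0<t\le1$, put
$$\Theta(t)=\int\ind(P)(se^{tY})\,\phi(Y)\,dY.$$
Then $t^n\Theta(t)$ extends holomorphically to a neighbourhood of $[0,1]$. The Laurent series of $\Theta$ at $0$ is $\mathsf I_a(\phi)|_{\hbar=t}$.
\end{prop}

\begin{proof}
We may assume that $\phi$ is supported near a point $Y_0$. We compute $\Theta(t)$ by (\ref{eq:kernel}), using $S_\hbar$ with $\hbar=th$ and $0<h\le1$. In Steps 1--3 all estimates are uniform in $t$, and $k$ is an arbitrarily large integer.

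\emph{Step 1: reduction to $N(s)$.}
Take a partition of unity on $M$ subordinate to the neighbourhoods of Lemma \ref{lem:phase}. We have $S_\hbar(x_1,x)=O(\hbar^{k-n}\operatorname{dist}(x_1,x)^{-k})$. So the pieces of type (1) contribute $O(h^\infty)$ to $t^n\Theta(t)$. A piece of type (2) contributes
\begin{equation}\label{eq:osc}
(2\pi h)^{-n}\int e^{i\Psi/\hbar}\,\phi(Y)\,\str\big(m_t(Y,x)\,a(x,\xi,\hbar)\big)\,dY\,dx\,d\xi .
\end{equation}
Here $m_t$ is the matrix of $g:E_{g^{-1}x}\to E_x$, and $a$ is the localized right symbol of $S_\hbar$.

The five quantities $\partial_{x''}\Psi$, $\partial_{\xi''}\Psi$, $\partial_{x'}\Psi_1$, $\partial_{\xi'}\Psi_1$, $\partial_Y\Psi_1$ are smooth up to $t=0$ and homogeneous in $\xi$. By Lemma \ref{lem:phase}, they have no common zero on $\supp\chi$ for large $\xi$. Since $\Psi/\hbar=\Psi_0/\hbar+\Psi_1/h$ and $\hbar\le h$, integration by parts removes the region of large $\xi$ at a cost $O(h^\infty)$.

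We now apply stationary phase in $(x'',\xi'')$ \cite[Theorem 7.7.5]{Ho}. Up to $O(h^{k-n})$, the integral (\ref{eq:osc}) becomes
$$
\sum_{j<k}h^{j-n_s}t^{\,n-n_s+j}\int\phi(Y)\,e^{i\langle\xi',B_tV_Y\rangle/h}\,a_j(t,Y,x',\xi')\,dY\,dx'\,d\xi' .
$$
Each $a_j$ is a polynomial in the entries of $C_t^{-1}$, of $m_t$, of $d\varphi_t$, and of the $x$-derivatives of the last two, all taken at $(x',0)$. The coefficients of this polynomial are smooth compactly supported functions of $(x',\xi')$.

From now on $B_t$ denotes its tangential block. The substitution $\eta=B_t^{T}\xi'$ turns the phase into $f_Y(x',\eta)/h$, and the amplitude into $\tilde a_j=a_j/|\det B_t|$.

\emph{Step 2: the amplitudes are holomorphic to infinite order along the critical set.}
Let $\J$ be the ideal of smooth functions of $(t,Y,x',\eta)$ generated by the components of $\partial_\eta f_Y=V_Y$ and $\partial_{x'}f_Y=(dV_Y)^{T}\eta$. Let $\Delta\subset\mathbb C$ be a thin compact convex neighbourhood of $[0,1]$. Let $\OO_k$ be the algebra of smooth functions which are congruent, modulo $\J^k$, to a smooth function extending holomorphically to $t\in\Delta$. Put $\OO=\bigcap_k\OO_k$. These algebras have three properties.
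\begin{itemize}
\item If $b$ is smooth and independent of $t$, and $\delta$ has components in $\J\cap\OO_k$, then $b\big(Y,(x',\eta)+\delta\big)\in\OO_k$. This is Taylor's formula.
\item Consider a linear differential system in $t$, with coefficients and right hand side in $\OO_k$ and constant initial value. Its solution is in $\OO_k$. Indeed, by Duhamel's formula it is congruent to the solution of the holomorphic system, because the generators of $\J$ do not depend on $t$.
\item Let an invertible matrix over $\OO$ be congruent modulo $\J$ to a matrix which is holomorphic and invertible on $\Delta$. Then its inverse is over $\OO$, by a finite Neumann series.
\end{itemize}

Put $\delta=\varphi_t(x)-x$ at $x=(x',0)$. By (\ref{eq:B}), $\delta\in\J\subset\OO_1$. Suppose that $\delta\in\OO_k$. The equation $\partial_td\varphi_t=dV_Y(x+\delta)\,d\varphi_t$ gives $d\varphi_t\in\OO_k$, and then (\ref{eq:B}) gives $\delta\in\OO_{k+1}$. Hence $\delta\in\OO$. The matrices $d\varphi_t$, $m_t$ and their successive $x$-derivatives solve linear systems of the same kind, so they are in $\OO$ too.

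Modulo $\J$ we have $d\varphi_t\equiv e^{t\,dV_Y(x)}$. By (b), the resulting approximations of $B_t$ and $C_t$ are invertible for $t\in\Delta$, if $\Delta$ is thin and $(Y,x)$ is close to $(Y_0,x_0)$. Thus $B_t^{-1}$ and $C_t^{-1}$ are over $\OO$. The same congruence shows that $(B_t^{T}-1)\eta\in\J$. Therefore
$$\xi'-\eta=-(B_t^{T})^{-1}(B_t^{T}-1)\eta\in\J\cap\OO.$$
We conclude that $\tilde a_j\in\OO$.

\emph{Step 3: holomorphic extension.}
Write $\tilde a_j$ as a holomorphic term plus a term in $\J^{2k}$, both compactly supported. Integration by parts in $(x',\eta)$ lowers the power of $\J$ by at most two and gains a factor $h$. So the second term gives an integral which is $O(h^k)$. We obtain functions $\Theta_{k,h}$, holomorphic on $\Delta$, such that
$$
\Theta_{k,h}=O(h^{-n})\ \text{ on }\Delta,\qquad t^n\Theta(t)-\Theta_{k,h}(t)=O(h^{k-n})\ \text{ on }(0,1].
$$
Apply the two-constants theorem in $\Delta\setminus[0,1]$. It gives a neighbourhood $\Delta'$ of $[0,1]$ and a number $\vartheta>0$, both independent of $k$, such that $\Theta_{k,h}-\Theta_{k,h/2}=O(h^{\vartheta k-n})$ on $\Delta'$. For $k>n/\vartheta$, the sequence $\Theta_{k,2^{-l}}$ therefore converges uniformly on $\Delta'$. Its limit extends $t^n\Theta(t)$.

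\emph{Step 4: the Laurent series.}
Take $h=1$, so that $\hbar=t$, and let $t\to0$. Up to $O(t^\infty)$, only a neighbourhood of $M(s)$ contributes. We cover it by adapted charts, in which (\ref{eq:osc}) holds with the phase $\Psi_0/t+\Psi_1$. Integration by parts in $(x'',\xi'')$ confines $\xi$ to the region $|\xi''|\le c_1(1+|\xi'|)$, with $c_1$ as small as we wish.

There, for small $x''$ and $t$, we have $|\partial_Y\Psi_1|\geq c|\xi|-C$ on $\supp\chi$. So $\int\phi\,e^{i\Psi_1}m_t\,a\,dY$ has an expansion in powers of $t$ whose terms and remainders decrease rapidly in $\xi$. This expansion is $s$ times the right symbol of $\int\phi(Y)e^{tL_Y}\mathsf S^\pm dY$, up to a linear change of the variable $\xi$. Stationary phase for $\Psi_0/t$ now gives $\mathsf I_a(\phi)$.
\end{proof}

The right hand side of Theorem \ref{th:main} behaves in the same way. The dilation $\xi\mapsto\xi/t$ preserves $\nabla^u$, and replaces $\chi$ by another cut-off. By Proposition \ref{prop:coh},
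$$
\ind_c(\sigma)|_s(tY)=\int_{N(s)}\Lambda_s(tY)\ch_s(\sigma,\chi)(tY)\,e^{i\Omega/t+if_Y}.
$$
Tested against $\phi\in C_c^\infty(\U_s)$ and multiplied by $t^n$, this is holomorphic near $[0,1]$, by (b). The Laurent series of the tested integral is $\mathsf I_c(\phi)$. Thus Theorem \ref{th:main} follows, at $t=1$, from the next statement.

\begin{prop}\label{prop:formal}
Under the hypotheses of Theorem \ref{th:main}, $\mathsf I_a=\mathsf I_c$.
\end{prop}

By density, we may assume that $\widehat\phi(\lambda)=\int e^{i\langle\lambda,Y\rangle}\phi(Y)dY$ has compact support. We put $\K=f_s^{-1}(\supp\widehat\phi)\subset N(s)$. The set $\K\cap\supp\chi$ is compact. We treat each component of $M(s)$ separately, and consider all symbols as germs along $N(s)$. \emph{Invariant} will mean commuting with $s$ and with $L_Z$ for all $Z\in\g(s)$.

\subsection{A calculus on the tangent bundle}

Let $(y,v)$ be coordinates on $TM$ and $(p,\eta)$ the dual variables. We consider formal operators on $TM$, acting on the pull-back of the graded bundle $\Lambda T^*M\otimes E$, where $E=E^+$ or $E^-$. Fix $\epsilon>0$. An operator has \emph{weight} $r\geq0$ if its symbol is
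$$
e^{ir\left(\epsilon\langle p,v\rangle+f_Y(y,\eta)\right)}\sum_j\hbar^jb_j .
$$
Here each $b_j$ is a polynomial in $p$, whose coefficients are formal power series in $v$. The coefficients of these series are smooth in $(y,\eta)$ and polynomial in $Y$. Weights add under composition. Supports and domains of definition refer to the point $(y,\eta)\in T^*M$.

For $K$ of weight $1$ we define $\tau(K)$ by (\ref{eq:tau}), with the supertrace. The integral in $(p',v')$ is taken as an oscillatory integral, and involves only finitely many Taylor coefficients in $v$ at each order in $\hbar$. What remains at each order is an integral over $N(s)$ of $e^{if_Y}$ times a polynomial in $Y$. After integration against $\phi(Y)$, the integrand is supported in $\K$. Hence
$$
\T(K)=\varepsilon_s\int\phi(Y)\,\tau(K)\,dY
$$
is defined whenever $\supp K\cap\K$ is compact.

\begin{lem}\label{lem:trace}
Let $K,K'$ have total weight $1$. Suppose that one of them commutes with $s$, and that the support of one of them meets $\K$ in a compact set. Then $\T([K,K'])=0$, where the bracket is graded.
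\end{lem}

\begin{proof}
We may assume that $K$ has compact support in $(y,\eta)$, since symbols supported away from $\K$ contribute nothing. Fix $Y$ and represent the series in $v$ by smooth functions with small support. Multiply the symbol of $K$ by $\rho(p/l)$, where $\rho\in C_c^\infty$ equals $1$ near $0$. The new symbol has compact support, so $\tau$ vanishes on the commutator. As $l\to\infty$, the terms containing derivatives of $\rho$ are $O(l^{-\infty})$, by integration by parts in $v'$.
\end{proof}

The same approximation shows that $\tau$ does not depend on coordinates. We need two kinds of operators of weight $0$.

A function or bundle map $a(y,\eta)$ acts as the \emph{multiplier} $a(y,-i\hbar\partial_v)$. Multipliers compose as functions do, and $[L_Y,a]=V_Ya$ for scalar $a$.

The map $(y,v)\mapsto(x,y)=(\exp_yv,y)$, together with parallel transport of $E$, identifies a neighbourhood of the zero section with a neighbourhood of the diagonal of $M\times M$. A formal operator $K$ on $M$ thus defines an operator $\widehat K$, acting in the variable $x$. The map $K\mapsto\widehat K$ is an equivariant homomorphism. At $v=0$ and $\hbar=0$, the symbol of $\widehat K$ is the principal symbol of $K$.

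Let $d_y$ be the exterior derivative in $y$ at fixed $x$. It commutes with every $\widehat K$. Let $d^\nabla$ be the exterior covariant derivative on $M$, with coefficients in the bundle of $E_y$-valued functions on $T_yM$.

\begin{defi}
An \emph{odd generator} is an operator
$$
A=\hbar d^\nabla+i\omega+\epsilon\,\iota(v)-\iota(V_Y)+A' .
$$
Here $\omega=-\eta_j\,dy^j$ acts by exterior product, and $A'$ is odd, invariant, of weight $0$ and independent of $Y$. The principal symbol of $A'$ must be the exterior product by a scalar $1$-form which is independent of $p$ and vanishes at $v=0$.
\end{defi}

Odd generators form a convex set, with $\epsilon>0$ allowed to vary. At fixed $x$ we have $dv=-dy+O(v)$. So $\hbar d_y+\epsilon\iota(v)-\iota(V_Y)$ is an odd generator.

The operator $H=A^2+\hbar L_Y$ commutes with $A$. Its principal symbol is the scalar
$$
\big\langle ip-i\eta+O(v),\,\epsilon v-V_Y\big\rangle+i\langle p,V_Y\rangle+O(v)=i\epsilon\langle p,v\rangle+if_Y+O(v),
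$$
where the terms $O(v)$ do not depend on $p$. Solving $\partial_re^{rH}=He^{rH}$ order by order in $\hbar$, we find that $e^{rH}$ exists and has weight $r$.

\subsection{The flux}

Let $\pr$ be the following retraction of a neighbourhood of $N(s)$ onto $N(s)$. Write $x=\exp_{x_0}w$ with $w\in\N_{x_0}$, transport $\xi$ to $x_0$, and restrict it to $T_{x_0}M(s)$. This map commutes with $s$ and with $\g(s)$. From now on, $\kappa$ is the multiplier $\chi\circ\pr$. It commutes with $s$.

\begin{lem}\label{lem:flux}
Let $K(Y)$ be an operator of weight $1$ over $U$. Suppose that it commutes with $s$, and that $[L_Z,K(Y)]=\partial_{[Z,Y]}K(Y)$ for $Z\in\g(s)$. Under (i), (ii) or (iii), we have $\T([L_Y,\kappa]K)=0$.
\end{lem}

\begin{proof}
If $\chi=1$ there is nothing to prove. Fix an order in $\hbar$. For $b\in C_c^\infty(U\cap N(s))$, integration by parts puts the corresponding coefficient of $\tau((b\circ\pr)K)$ in the form
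$$\int_{N(s)}b\,e^{if_Y}\nu(Y,z)\,dz.$$
Here $dz$ is the Liouville measure, and $\nu$ is smooth on $U\cap N(s)$ and polynomial in $Y$. From $\tau([L_Z,(b\circ\pr)K])=0$ we get $V_Z\nu=\partial_{[Z,Y]}\nu$. In particular, $\nu(Y,\cdot)$ is invariant under the flow of $V_Y$. We must show that
$$
\Phi=\int_{N(s)}\int\phi(Y)\,(V_Y\chi)\,e^{if_Y}\nu(Y,z)\,dY\,dz
$$
is zero. The inner integral vanishes outside $\K$.

Choose $\chi_1\in C_c^\infty(N(s))$, equal to $\chi$ near $\K$ and to $1$ near the zero section. The set $\Sigma=\supp d\chi_1$ is compact and avoids the zero section, and $\Sigma\cap\K\subset U$. Define a continuous $\g(s)$-invariant function $w$ on $U\cap N(s)$ as follows:
\begin{itemize}
\item in case (i), $w=|\det\sigma|^{-1}$;
\item in case (ii), $w(z)$ is the norm of the polynomial $\nu(\cdot,z)$, for the Hermitian structure induced by the invariant norm;
\item if $P$ is elliptic, $w=0$.
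\end{itemize}
Let $\Gamma=\{w\le c\}$, with $c$ so large that $\Gamma\supset\Sigma\cap\K$. In each case the coefficients of $\nu$ are bounded on $\Gamma\cap\Sigma$. By Fubini's theorem,
$$
\Phi=\int\phi(Y)\int_{N(s)}(V_Y\chi_1)\,\nu_Y\,dz\,dY,\qquad\nu_Y=\mathbf 1_\Gamma\,e^{if_Y}\nu(Y,\cdot).
$$

Fix $Y$. The measurable function $\nu_Y$ is invariant under the flow of $V_Y$ and bounded on $\Sigma$. Replace it by $0$ wherever $|\nu_Y|>\sup_\Sigma|\nu_Y|$. This does not change the inner integral, and yields a bounded invariant function on $N(s)$. As the flow preserves $dz$, the integral $\int\chi_1(e^{-tY}z)\,\nu_Y(z)\,dz$ is independent of $t$. Its derivative at $t=0$ is the inner integral, which therefore vanishes.
\end{proof}

\subsection{A deformation invariant}

Consider triples $(A^+,A^-,\PP)$. Here $A^\pm$ are odd generators for $E^\pm$ with the same $\epsilon$. The operator $\PP$ goes from $E^+$ to $E^-$ over $U$. It is invariant, of weight $0$ and independent of $Y$. It acts fibrewise in $v$ and trivially on $\Lambda T^*M$, and its symbol is $\sigma$ at $v=0$, $\hbar=0$.

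These triples form a convex set. The operator $\PP$ is invertible, and $\PP^{-1}A^-\PP$ is an odd generator over $U$. With a parameter $u\in[0,1]$, put
$$
\A=du\,\partial_u+(1-u)A^++u\,\PP^{-1}A^-\PP,\qquad\HH=\A^2+\hbar L_Y .
$$
We extend $\T$ to differential forms in the parameters, with the usual sign rule.

Let $K$ be an even operator of weight $0$ on $E^+$, independent of $Y$ and of the parameters. Assume that $\supp(1-K)\subset U$ and that $\supp K\cap\K$ is compact. With $K^\PP=1-\PP(1-K)\PP^{-1}$, define
\begin{equation}\label{eq:I}
\I(A^+,A^-,\PP)=\T(Ke^{H^+})-\T(K^\PP e^{H^-})+\int_{0\le u\le1}\T\big([\A,K]e^{\HH}\big).
\end{equation}

\begin{prop}\label{prop:inv}
The series $\I$ depends neither on $K$ nor on the triple.
\end{prop}

\begin{proof}
By Lemma \ref{lem:trace}, $d\,\T(K')=\T([\A,K'])$, where $d$ is the differential in the parameters. Moreover $[\A,\HH]=0$.

The difference $K_0$ of two choices of $K$ is supported in $U$. It contributes $\T(K_0e^{\HH})|_{u=0}^{u=1}$ to the integral in (\ref{eq:I}). This cancels its contribution to the first two terms. So we may take $K=\kappa$.

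Let the triple depend on $a\in[0,1]$. On the square of the parameters $(a,u)$, set
$$
\A=du\,\partial_u+(1-u)(da\,\partial_a+A^+)+u\,\PP^{-1}(da\,\partial_a+A^-)\PP ,
$$
and define $\HH$ as before. Let $\theta=\T([\A,\kappa]e^\HH)$. Then
$$
d\theta=\T([\A^2,\kappa]e^\HH)=\T([\HH,\kappa]e^\HH)-\hbar\,\T([L_Y,\kappa]e^\HH).
$$
The last term vanishes by Lemma \ref{lem:flux}. The first one equals
$$
\int_0^1\T\big(e^{r\HH}[\HH,\kappa]e^{(1-r)\HH}\big)dr=\T([e^\HH,\kappa]).
$$
Choose a scalar multiplier $\rho$, compactly supported in $U$ and equal to $1$ near $\K\cap\supp d\kappa$. It commutes with $\kappa$, so $\T([e^\HH,\kappa])=\T([\rho e^\HH,\kappa])=0$.

Hence $\theta$ is closed. On the side $u=0$ it equals $d\,\T(\kappa e^{H^+})$. On the side $u=1$, conjugation by $\PP$ shows that it equals $d\,\T(\kappa^\PP e^{H^-})$. Stokes' formula on the square says that $\I$ has the same value at $a=0$ and $a=1$.
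\end{proof}

We now compute $\I$ for two different triples.

\subsection{The analytic end}

\begin{lem}\label{lem:a}
$\I=\mathsf I_a(\phi)$.
\end{lem}

\begin{proof}
Take $A^\pm=\hbar d_y+\epsilon\iota(v)-\iota(V_Y)$, $\PP=\widehat{\hbar^mP}$ and $K=\widehat{\mathsf S^+}$. Then $K^\PP=\widehat{\mathsf S^-}$.

Both $\PP$ and $K$ commute with $d_y$. So $\A-du\,\partial_u-\hbar d_y$ and $[\A,K]$ lower the degree in $\Lambda T^*M$ by one, and $\HH$ does not raise it. Therefore $[\A,K]e^\HH$ lowers the degree and has zero supertrace. The last term of (\ref{eq:I}) vanishes.

It remains to prove that
$$\varepsilon_s\,\tau(e^H\widehat K_1)=\tau(e^{\hbar L_Y}K_1)$$
for every compactly supported formal operator $K_1$ on $M$. We use the coordinates $(x,y)$. By Cartan's formula, $[d_y,\iota(V_Y)]$ cancels the part of $L_Y$ which acts on $y$. So $H$ is $\hbar$ times the Lie derivative along the vector field $(V_Y(x),\epsilon v(x,y))$. Thus $e^H$ is the pull-back by a map
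$$
(x,y)\mapsto\big(e^{-\hbar Y}x,\ \Phi_x(y)\big),\qquad\Phi_x(y)=y+\hbar\epsilon\,v(x,y)+O(\hbar^2).
$$
Integration over the variable dual to $y$ produces a delta function. Hence $\tau(e^H\widehat K_1)$ is the expansion in $\hbar$ of
$$
\int\tr\big(\Pi(se^{\hbar Y})K_1\big)(x,x)\left(\int\delta\big(y-s^{-1}\Phi_x(y)\big)\det\big(1-s^{-1}d\Phi_x(y)\big)\,dy\right)dx .
$$
Only points $x$ near $M(s)$ and $y$ near $x$ contribute. Divide the tangential component of $y-s^{-1}\Phi_x(y)$ by $\hbar$. At $\hbar=0$ we obtain the map $y\mapsto(-\epsilon v'(x,y),(1-s^{-1})y'')$. It has a single zero, which is non-degenerate, and the sign of its Jacobian is $\varepsilon_s$. The same is true for small $\hbar>0$. So the inner integral is identically $\varepsilon_s$.
\end{proof}

\subsection{The cohomological end}

\begin{lem}\label{lem:c}
$\I=\mathsf I_c(\phi)$.
\end{lem}

\begin{proof}
Take the odd generators with $A'=0$, the multiplier $\PP=\sigma$, and $K=\kappa$. Then $K^\PP=\kappa$. As $\I$ does not depend on $\epsilon$, we compute its limit as $\epsilon\to0$, at each order in $\hbar$.

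\emph{Step 1: a formula for $\HH$.}
Apply the Fourier transform in $v$. Then $\eta$ becomes a coordinate, multipliers act by multiplication, and $v=i\hbar\partial_\eta$. Let $\nabla_j$ and $\nabla^j$ be the covariant derivatives, for the connection $\nabla^u+i\omega/\hbar$, along the horizontal lift of $\partial_{y^j}$ and along $\partial_{\eta_j}$. Fourier transforms are densities along the fibres, and $\nabla_j$ is understood to act on such. Put $\psi^j=dy^j\wedge$ and $\bar\psi_j=\iota(\partial_{y^j})$. Then
$$
\A=du\,\partial_u+\hbar\psi^j\nabla_j-\iota(V_Y)+i\hbar\epsilon\,\bar\psi_j\nabla^j .
$$
Write forms on $T^*M$ in the coframe $(dy^j,(\nabla\eta)_j)$, with the $dy$'s on the left. Let $\mathbf c$ be the substitution $dy^j\mapsto\hbar\psi^j$, $(\nabla\eta)_j\mapsto i\hbar\epsilon\bar\psi_j$. Thus $[\A,\kappa]=\mathbf c(d\kappa)$. Put
$$
\RR=\mathbf c\big(R(\hbar Y)\big),\qquad\mathbb F=F^u(\hbar Y)+du\,\dot\nabla^u+i\Omega/\hbar+if_Y ,
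$$
where $R(Y)$ is the equivariant curvature of $TM$. We claim that
\begin{equation}\label{eq:H}
\HH=(\RR^{T}\eta)_j\nabla^j+\tr\RR+\mathbf c(\mathbb F)+i\epsilon\hbar^2\big(\nabla^j\nabla_j-\Gamma^k_{jl}\,\psi^j\bar\psi_k\nabla^l\big),
\end{equation}
where $\Gamma^k_{jl}$ are the Christoffel symbols.

Indeed, $(\hbar\psi^j\nabla_j-\iota(V_Y))^2+\hbar L_Y$ is the equivariant curvature of the bundle of functions on the fibres. It consists of the horizontal and degree $0$ parts of $\mathbf c(\mathbb F)$, and of the natural action $-\langle\RR v,\partial_v\rangle$ of $\RR$. The latter becomes $(\RR^{T}\eta)_j\nabla^j+\tr\RR$ after the Fourier transform. Next,
$$[\psi^j\nabla_j,\bar\psi_k\nabla^k]=\nabla^j\nabla_j+\psi^j\bar\psi_k[\nabla_j,\nabla^k].$$
This gives the last term of (\ref{eq:H}) and the mixed part of $\mathbf c(\mathbb F)$. The square of the last term of $\A$ gives the vertical part, and the derivative in $u$ gives $du\,\mathbf c(\dot\nabla^u)$.

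\emph{Step 2: rescaling.}
We use an adapted chart, and the variables $q=\epsilon p$ and $\zeta_j=\epsilon\bar\psi_j$. At each order in $\hbar$ and $v$, the symbol of $\HH$ and the composition law are polynomial in $\epsilon$. Modulo $\epsilon$, the variables $(y,q,\psi,\zeta)$ commute in the graded sense, and $\epsilon\hbar\nabla_j\equiv iq_j$. So, modulo $\epsilon$, the operator $e^\HH$ is the exponential of the following first order operator in $\eta$:
$$
\HH_0=W_l\nabla^l+\tr\RR+\mathbf c(\mathbb F),\qquad W_l=(\RR^{T}\eta)_l-\hbar q_l-i\hbar^2\Gamma^k_{jl}\psi^j\zeta_k .
$$

The trace (\ref{eq:tau}) splits into three operations. The first is the trace in $(y,p)$. To leading order in $\epsilon$, it sets $y''=q''=0$ and applies
$$
(2\pi\hbar\epsilon)^{-n_s}\,|\det(1-s^{-1}|\N)|^{-1}\int dy'\,dq' .
$$

The second is the supertrace on $\Lambda T^*M$. The quantity $\str(s\,\psi^I\zeta_J)$ has a factor $\epsilon^{|J|}$. It vanishes unless $|I|=|J|$ and both $I$ and $J$ contain all tangential indices. So it is $O(\epsilon^{n_s+1})$, except for
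$$
\str\Big(s\prod_{j\le n_s}\psi^j\zeta_j\Big)=(-\epsilon)^{n_s}\det(1-s^{-1}|\N).
$$
It follows that the limit exists, and that we may set $\psi''=\zeta''=0$ in $\HH_0$. The two determinants cancel against the factor $\varepsilon_s$ in $\T$. Now $\RR=\RR_0\oplus\RR_1$ is block diagonal. By invariance under $s$, the remaining Christoffel term in $W$ is tangential, so $W''=\RR_1^{T}\eta''$.

\emph{Step 3: the trace in $\eta$.}
This is the third operation. The operator $e^{\HH_0}$ is the pull-back by the time one flow of the affine vector field $W$, multiplied by a transport factor. The element $s$ acts on Fourier transforms by $\hat e(\eta)\mapsto|\det s|\,s\,\hat e(s^{T}\eta)$. The restriction of the kernel of $\Pi(s)e^{\HH_0}$ to the diagonal therefore contains the factor
$$
|\det s|\;\delta\Big(\frac{e^{\RR_0^{T}}-1}{\RR_0^{T}}\,W'(\eta')\Big)\;\delta\big((1-e^{\RR_1^{T}}s^{T})\eta''\big),
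$$
which is to be expanded in $\hbar$. We integrate over $q'$ and $\eta''$. This imposes $W=0$, so the trajectory is constant and the transport factor is $e^{\tr\RR}e^{\mathbf c(\mathbb F)}$. Together with the Jacobians, the scalar factor is
$$
\frac{\hbar^{-n_s}\,e^{\tr\RR_0}}{\det\big((e^{\RR_0}-1)/\RR_0\big)}\cdot\frac{|\det s|\,e^{\tr\RR_1}}{|\det(1-se^{\RR_1})|}
=\hbar^{-n_s}\det\Big(\frac{\RR_0}{1-e^{-\RR_0}}\Big)\frac{\varepsilon_s}{\det(1-s^{-1}e^{-\RR_1})} .
$$
Here the absolute value of a series means multiplication by the sign of its constant term.

The map $\mathbf c$ sends the positive volume form $\prod_{j\le n_s}dy^j\wedge(\nabla\eta)_j$ of $N(s)$ to $(i\hbar^2)^{n_s}\prod\psi^j\zeta_j$. The remaining constants thus combine into
$$
(2\pi\hbar\epsilon)^{-n_s}\,\hbar^{-n_s}\,(-\epsilon)^{n_s}\,(i\hbar^2)^{n_s}=(2i\pi)^{-n_s}.
$$
For $\alpha=d\kappa$ we have proved that
$$
\lim_{\epsilon\to0}\T\big(\mathbf c(\alpha)e^\HH\big)=\int_{N(s)}\int\phi(Y)\;\alpha\wedge\Lambda_s(\hbar Y)\tr(se^{\mathbb F})\,dY .
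$$
The same computation applies to $\alpha=\kappa$, with $H^\pm$ and $\nabla^\pm$ in place of $\HH$ and $\nabla^u$, and no parameter $u$.

So the first two terms of (\ref{eq:I}) give the part $\chi\ch_s$ of $\mathsf I_c(\phi)$. In the third term we have
$$d\chi\wedge du\,\tr(s\dot\nabla^ue^{F^u})=-du\wedge d\chi\,\tr(s\dot\nabla^ue^{F^u}),$$
whose integral over $u$ is $d\chi\wedge\beta_s$.
\end{proof}

Lemmas \ref{lem:a} and \ref{lem:c} prove Proposition \ref{prop:formal}, and hence Theorem \ref{th:main}.

\section{Examples}

\subsection{Dirac operators in indefinite signature}

Let $M$ be a closed pseudo-Riemannian spin manifold of even dimension $n\geq4$, oriented in space and in time. Let a connected Lie group $G$ act by isometries and on the spin structure. The chiral Dirac operator is transversally elliptic exactly when $T^*_GM$ contains no non-zero null covector. In Lorentzian signature, this holds if the tangent spaces to the orbits all contain time-like vectors.

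The Levi-Civita connection is invariant. The connected spin group is semisimple, so it acts trivially on the determinants of the half-spin representations, and (i) holds. As $\tr R(Y)=0$, we obtain
$$
\ind(P)(e^Y)=(2i\pi)^{-n}\int_{T^*M}\widehat A(M)^2(Y)\,\ch(\sigma,\chi)(Y)\,e^{iD\omega(Y)},\qquad Y\in\U_1 .
$$
For instance, take $M=\Gamma\backslash(SL_2(\R)\times Z)$. Here $\Gamma$ is a cocompact lattice, acting by spin isometries on a closed Riemannian spin manifold $Z$ of odd dimension. The first factor carries its Killing metric, and $G=SL_2(\R)$ acts on it by right translations. This action preserves no Riemannian metric.

\subsection{Flows and regular elements}

Condition (ii) holds whenever $\g(s)$ is abelian. So, for a flow or any abelian Lie group preserving connections on $TM$ and $E^\pm$, formula (\ref{eq:intro}) holds for every invariant transversally elliptic operator. In the same way, no extra hypothesis is needed at an admissible regular semisimple element of a reductive group.

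If $M(s)$ is finite, the theorem reduces to the expression of Atiyah and Bott \cite{AB}:
$$
\ind(P)(g)=\sum_{x\in M(s)}\frac{\tr(g|E^+_x)-\tr(g|E^-_x)}{|\det(1-g^{-1}|T_xM)|},\qquad g=se^Y,\quad Y\in\U_s .
$$

\subsection{The domain of validity}

Let the circle act on itself, and let $P$ be the map $C^\infty(S^1)\to0$. Then $\U_1=(-2\pi,2\pi)$. The analytic index is $2\pi\sum_k\delta(Y-2\pi k)$, and the cohomological index is $2\pi\delta(Y)$. They agree on $\U_1$ and on no larger open interval. Thus condition (a) cannot be dropped, even for compact groups.

\end{document}
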